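\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A short proof of the three-dimensional dichotomy\\ for signed voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andjel, Maillard and Mountford proved that, for any signs on the edges of $\Z^3$, either the signed voter
model is not ergodic or simple random walk almost surely traverses infinitely many unsatisfied cycles.
We give a short proof that uses only the Harnack principle and the order of magnitude of the Green function.
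The longest part of their argument is replaced by one inequality, obtained by squaring the mean sign of a
walk across two consecutive annuli. We also give brief proofs of their companion results on uniqueness of
the equilibrium and on dimensions four and higher.

\medskip\noindent
{\it MSC} 2020. Primary 60K35; Secondary 60G50, 60J10.\\
{\it Key words and phrases.} Signed voter model, ergodicity, random walk, Harnack principle.
\end{abstract}

\section{Introduction}\label{S1}

This note concerns a question of Gantert, L\"owe and Steif \cite{GLS} and the answer given by Andjel,
Maillard and Mountford \cite{AMM}, whose paper has the journal version \cite{MM}.
Let $(V,E)$ be a connected, locally finite graph in which each edge $\{x,y\}$ has a sign
$s(x,y)\in\{-1,1\}$. The \emph{signed voter model} is the Feller process $(\eta_t\colon t\geq0)$ on
$\{-1,1\}^V$ with generator
\[
\Omega f(\eta)=\sum_{x\in V}\frac1{\deg x}\sum_{y\sim x}
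1\{\eta(x)\neq s(x,y)\eta(y)\}\,\big(f(\eta^x)-f(\eta)\big),
\]
where $\eta^x$ is $\eta$ with the spin at $x$ reversed. The model is \emph{ergodic} if it has a unique
equilibrium and converges in law to it from every initial configuration.

\begin{definition}
The \emph{sign} of a finite nearest neighbour path is the product of the signs of its steps.
A \emph{cycle} is a closed path, which may visit a site several times. It is \emph{unsatisfied} if its
sign is $-1$.
\end{definition}

In the Harris construction, each site $x$ picks a uniform neighbour $y$ at rate one and takes the value
$s(x,y)\eta(y)$. Following these choices backwards in time gives coalescing rate one random walks.
The spin $\eta_t(x)$ is the initial spin at the end of the walk from $x$, multiplied by the sign of that
walk. In particular, if $m(x)=\EE\,\eta_0(x)$, then
\begin{equation}\label{dual}
\EE\,\eta_t(x)=Q_tm(x),\quad\text{where}\quad
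Qf(x)=\frac1{\deg x}\sum_{y\sim x}s(x,y)f(y),\quad Q_t=e^{t(Q-1)}.
\end{equation}
We call $h\colon V\to\R$ \emph{signed harmonic} if $Qh=h$.

Saada \cite{Sa} studied the model on $\Z^d$ with i.i.d.\ signs. For arbitrary signs, Theorem 1.1 of
\cite{GLS} shows that on a recurrent graph one unsatisfied cycle is enough for ergodicity. On a transient
graph, one may ask whether ergodicity forces the walk to keep closing unsatisfied cycles.
Only the order of the visited sites matters for this question, so we let $(X_k\colon k\geq0)$ be the
discrete time simple random walk. We write $\PP^x$ for its law from $x$, $(\cF_k)$ for its filtration,
$X[i,j]$ for the path $(X_i,\dots,X_j)$ and $S_k$ for the sign of $X[0,k]$.

\begin{definition}
The walk \emph{traverses infinitely many unsatisfied cycles} if for every $k$ there are $j>i\geq k$ such
that $X[i,j]$ is an unsatisfied cycle.
\end{definition}

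Our main purpose is to give a simple proof of the following result, which is Theorem 2 of \cite{AMM}.

\begin{theorem}\label{main}
Let the edges of $\Z^3$ carry arbitrary signs. Either the signed voter model has more than one
equilibrium, and so is not ergodic, or the random walk, from any starting point, a.s.\ traverses
infinitely many unsatisfied cycles.
\end{theorem}

We keep the plan of \cite[Section 3]{AMM}. A series measures how uncertain the sign of the walk is at each
scale. If the series diverges, self-intersections of the walk produce unsatisfied cycles. If it converges,
a fixed reference sequence is used to attach signs to sites.

The convergent case takes most of the work in \cite{AMM}. It uses martingale, capacity and intersection
estimates for conditioned walks, followed by two ``compatibility'' lemmas. We need none of these.
We define the series through the \emph{square} of the mean sign across \emph{two} annuli, and expanding the
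square gives at once the only relation required, inequality (\ref{square}).
A two-annulus quantity already appears as an auxiliary object in \cite{AMM}. The idea of comparing two
routes with common endpoints is also behind the hexagons of Dolgopyat and Sarig \cite{DS}, in their study
of additive functionals of Markov chains. (Our comparisons are with the text of \cite{AMM}; the text of
\cite{MM} was not available to us.)

We also reprove two companion results. The first, Theorem 3 of \cite{AMM}, shows that the dichotomy fails
in higher dimensions.

\begin{theorem}\label{high}
For each $d\geq4$ there are signs on the edges of $\Z^d$ for which the model is ergodic, although the walk
a.s.\ does not traverse infinitely many unsatisfied cycles.
\end{theorem}

The second shows that the alternatives in Theorem \ref{main} exclude each other.

\begin{proposition}\label{general}
On any connected, locally finite signed graph the following are equivalent:
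\begin{itemize}
\item[(i)] the model is ergodic;
\item[(ii)] the model has a unique equilibrium;
\item[(iii)] every bounded signed harmonic function is zero.
\end{itemize}
They hold if the walk, from any starting point, a.s.\ traverses infinitely many unsatisfied cycles.
\end{proposition}

The implication (ii)$\Rightarrow$(i) is Theorem 1 of \cite{AMM}, and the last assertion is also proved
there. Criteria such as (iii) go back to Matloff \cite{Mat}; see also \cite[Theorem 6.1]{GLS}.

The proof of Theorem \ref{main} involves the particle system only through the following standard
observation.

\begin{lemma}\label{tool}
If there is a nonzero bounded signed harmonic function $h$, then the model has more than one equilibrium.
\end{lemma}

\begin{proof}
We may assume that $|h|\leq1$. Start from independent spins with means $h(x)$. By (\ref{dual}),
$\EE\,\eta_t(x)=h(x)$ for all $t$. The process is Feller on a compact space, so the time averages of its
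laws have a limit point, which is an equilibrium \cite[Proposition I.1.8]{Lig}. This equilibrium has means
$h(x)$. Starting from $-h$ gives a different one.
\end{proof}

Section \ref{S2} proves Theorem \ref{main} and does not depend on the later sections.
Sections \ref{S3} and \ref{S4} prove Theorem \ref{high} and Proposition \ref{general}.

\section{The integer lattice in three dimensions}\label{S2}

We use two facts about simple random walk, both from Lawler \cite{Law}.
\begin{itemize}
\item[(A)] (Theorem 1.5.4.) There are $0<a_1\leq a_2<\infty$ such that the Green function
$G(x,y)=\sum_k\PP^x(X_k=y)$ of $\Z^3$ satisfies
\[
\frac{a_1}{1+|x-y|}\leq G(x,y)\leq\frac{a_2}{1+|x-y|}.
\]
\item[(B)] (Harnack principle, Theorem 1.7.6.) Let $U$ be a compact subset of a connected open set
$O\subset\R^d$. There is $K<\infty$ such that, for all large integers $R$, every $f\colon\Z^d\to[0,\infty)$
that is harmonic at the sites of $RO$ satisfies $f(x)\leq Kf(y)$ for all sites $x,y\in RU$.
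\end{itemize}

Fix a large integer $L\geq1+8a_2/a_1$. For $n\geq1$, let $B_n=\{x\in\Z^3\colon|x|<L^n\}$ and let $C_n$ be
its outer boundary. Let $T_n$ be the first time that the walk is outside $B_n$, and put
\[
Z_n=X_{T_n},\qquad p_n(x,y)=\PP^x(Z_n=y),\qquad \nu_n(y)=p_n(0,y).
\]
The function $p_n(\cdot,y)$ is harmonic in $B_n$. So (B) gives a constant $K$, independent of $n$, with
\begin{equation}\label{harnack}
K^{-1}\nu_n(y)\leq p_n(x,y)\leq K\nu_n(y)\qquad\text{for } |x|\leq L^n/2,\ y\in C_n.
\end{equation}
This applies in particular to every $x\in C_m$ with $m<n$. For $x$ and $y$ as in (\ref{harnack}), define the
\emph{mean sign}
\[
r_n(x,y)=\EE^x\big[S_{T_n}\,\big|\,Z_n=y\big]\in[-1,1].
\]
Finally, set
\begin{equation}\label{eps}
\varepsilon_n=\sum_{x\in C_{n-1}}\sum_{z\in C_{n+1}}\nu_{n-1}(x)\,\nu_{n+1}(z)\,
\big(1-r_{n+1}(x,z)^2\big),\qquad I=\sum_{n\geq2}\varepsilon_n.
\end{equation}
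By Lemma \ref{tool}, Theorem \ref{main} is a consequence of the next two propositions.

\begin{proposition}\label{div}
If $I=\infty$, then the walk, from any starting point, a.s.\ traverses infinitely many unsatisfied cycles.
\end{proposition}

\begin{proposition}\label{conv}
If $I<\infty$, then there is a nonzero bounded signed harmonic function.
\end{proposition}

The dimension enters only through the following classical second moment estimate; compare
\cite[Chapter 3]{Law}.

\begin{lemma}\label{meet}
There is $c_0>0$ such that the following holds for all $n\geq5$, $w\in C_{n-3}$ and $z\in C_{n+1}$.
A walk from $w$ stopped on leaving $B_{n-2}$, and an independent walk from $z$ stopped on leaving $B_{n+2}$,
have a site in common with probability at least $c_0$.
\end{lemma}

\begin{proof}
Here $c$ and $C$ denote positive constants that do not depend on $n,w,z$. For $v\in C_m$ and $u\in B_m$,
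the expected number of visits to $u$ before time $T_{m+1}$ by a walk from $v$ is
\[
G(v,u)-\EE^vG(Z_{m+1},u)\geq\frac{a_1}{4L^m}-\frac{a_2}{L^{m+1}-L^m}\geq\frac{a_1}{8L^m}.
\]
Let $N_w(u)$ and $N_z(u)$ count the visits of the two stopped walks to $u$, and let
$J=\sum_{u\in B_{n-4}}N_w(u)N_z(u)$. Then $\EE J\geq cL^{3n}L^{-2n}=cL^n$.
For $v\in\{w,z\}$ and $u,u'\in B_{n-4}$, the Markov property and (A) give
\[
\EE\big[N_v(u)N_v(u')\big]\leq\big(G(v,u)+G(v,u')\big)G(u,u')\leq CL^{-n}G(u,u').
\]
Hence $\EE J^2\leq CL^{-2n}\sum_{u,u'\in B_{n-4}}G(u,u')^2\leq CL^{2n}$, again by (A).
The lemma follows from $\PP(J>0)\geq(\EE J)^2/\EE J^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
Take $n\geq5$ so large that the starting point lies in $B_{n-3}$. Let $U_n$ be the event that $X[i,j]$ is
an unsatisfied cycle for some $T_{n-3}\leq i<j\leq T_{n+2}$. Put
\[
\alpha=X[T_{n-3},T_{n-2}],\qquad\beta=X[T_{n+1},T_{n+2}].
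\]
Condition on the path up to $T_{n-1}$ and on the path from $T_{n+1}$ onwards. The middle piece
$X[T_{n-1},T_{n+1}]$ is then a walk from $Z_{n-1}$ conditioned to leave $B_{n+1}$ at $Z_{n+1}$.
Writing $r=r_{n+1}(Z_{n-1},Z_{n+1})$, it takes each sign with probability at least
$(1-|r|)/2\geq(1-r^2)/4$.

If $\alpha$ and $\beta$ meet, choose one visit of each to a common site, by a rule depending only on
$\alpha$ and $\beta$. Between these visits the walk traverses a cycle. Its sign is the sign of the middle
piece times a sign fixed by the conditioning. Therefore
\[
\PP\big(U_n\,\big|\,\cF_{T_{n-3}}\big)\geq
\tfrac14\,\EE\big[(1-r^2)\,1\{\alpha\text{ meets }\beta\}\,\big|\,\cF_{T_{n-3}}\big].
\]
Given $\cF_{T_{n-2}}$, the pair $(Z_{n-1},Z_{n+1})$ equals $(x,z)$ with probability at least
$K^{-2}\nu_{n-1}(x)\nu_{n+1}(z)$, by (\ref{harnack}). Let $\varphi(\alpha,z)$ be the probability that a walk
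from $z$, stopped on leaving $B_{n+2}$, meets the given path $\alpha$. The strong Markov property at
$T_{n+1}$ and Lemma \ref{meet} give
\begin{align*}
\PP\big(U_n\,\big|\,\cF_{T_{n-3}}\big)
&\geq\frac1{4K^2}\sum_{x,z}\nu_{n-1}(x)\nu_{n+1}(z)\big(1-r_{n+1}(x,z)^2\big)\,
\EE\big[\varphi(\alpha,z)\,\big|\,\cF_{T_{n-3}}\big]\\
&\geq\frac{c_0}{4K^2}\,\varepsilon_n.
\end{align*}
Choose a residue class modulo $5$ along which $\sum\varepsilon_n$ diverges. Since $U_n\in\cF_{T_{n+2}}$, the
probability that $U_n$ fails for all $n\geq m$ in this class is at most
$\prod_n\big(1-c_0\varepsilon_n/(4K^2)\big)=0$, for every large $m$. So infinitely many $U_n$ occur a.s.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
Fix $x\in C_{n-1}$ and $z\in C_{n+1}$. By the strong Markov property at $T_n$,
\[
r_{n+1}(x,z)=\sum_{y\in C_n}\pi(y)\,r_n(x,y)\,r_{n+1}(y,z),
\qquad\pi(y)=\frac{p_n(x,y)\,p_{n+1}(y,z)}{p_{n+1}(x,z)}.
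\]
Here $\pi$ is a probability measure, and $\pi\geq K^{-3}\nu_n$ by (\ref{harnack}). Square this identity and
subtract it from $1$. Every term of the resulting double sum is nonnegative, so
\begin{multline}\label{square}
\sum_{y,y'\in C_n}\nu_n(y)\nu_n(y')
\Big(1-r_n(x,y')\,r_{n+1}(y',z)\,r_n(x,y)\,r_{n+1}(y,z)\Big)\\
\leq K^6\big(1-r_{n+1}(x,z)^2\big).
\end{multline}

Let $Y_1,Y_2,\dots$ be independent of each other and of the walk, with $Y_n$ of law $\nu_n$. Start the walk
at any site $v$. For $n\geq2$ with $v\in B_{n-1}$, put
\[
\Gamma_n=r_n(Y_{n-1},Y_n)\,r_{n+1}(Y_n,Z_{n+1})\,r_n(Y_{n-1},Z_n)\,S_{T_n}S_{T_{n+1}}\in[-1,1].
\]
This product compares two routes from $Y_{n-1}$ to $Z_{n+1}$, one through $Y_n$ and one through $Z_n$.
Given $(Z_n,Z_{n+1})$, the mean of $S_{T_n}S_{T_{n+1}}$ is $r_{n+1}(Z_n,Z_{n+1})$. By (\ref{harnack}), the
law of $(Z_n,Z_{n+1})$ is at most $K^2\,\nu_n\otimes\nu_{n+1}$. Averaging (\ref{square}) over $x$ and $z$
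therefore gives
\[
\EE[1-\Gamma_n]\leq K^8\varepsilon_n.
\]
Since $I<\infty$, a.s.\ $\Gamma_n>0$ for all large $n$. By Fubini's theorem we can fix a realization $(y_n)$
of $(Y_n)$ for which this holds $\PP^v$-a.s.\ for every $v\in\Z^3$.

With the convention $\sign0=1$, define
\[
g_n(y)=\sign r_n(y_{n-1},y)\,\prod_{k=2}^{n-1}\sign r_k(y_{k-1},y_k),\qquad y\in C_n.
\]
The product $g_n(Z_n)\,g_{n+1}(Z_{n+1})$ is exactly the product of the signs of the first three factors of
$\Gamma_n$. Thus $\Gamma_n>0$ implies $S_{T_n}g_n(Z_n)=S_{T_{n+1}}g_{n+1}(Z_{n+1})$, and
\[
W=\lim_{n\to\infty}S_{T_n}\,g_n(Z_n)\in\{-1,1\}
\]
exists $\PP^v$-a.s.\ for every $v$.

Let $h(v)=\EE^vW$. Deleting the first $k$ steps of the walk leaves $Z_n$ unchanged for large $n$, and
multiplies $S_{T_n}$ by $S_k$. By the Markov property,
\[
\EE^v[W\mid\cF_k]=S_k\,h(X_k).
\]
Taking expectations with $k=1$ gives $h=Qh$. As $k\to\infty$ the left side tends a.s.\ to $W=\pm1$, so $h$
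is not identically zero.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The integer lattice in dimensions four and higher}\label{S3}

We prove Theorem \ref{high}. The example, and the use of the absence of Brownian double points, are those
of \cite{AMM}. We check ergodicity by the Harnack principle.

Let $D=\{1\}\times[-1,1]^{d-1}$. For an integer $R\geq1$, let $E_R$ be the set of edges $\{x,x+e_1\}$ with
$x\in RD$. Call a cycle \emph{$R$-odd} if it uses $E_R$ an odd number of times, and let $q_R$ be the
probability that the walk from $0$ traverses an $R$-odd cycle.

\begin{lemma}
If $d\geq4$, then $q_R\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. By the usual diffusive and hitting estimates, we can choose $M_1$, then $b$, then $M_2$, so
that for every $R$ the following holds with probability at least $1-\delta$. The walk does not use $E_R$
after time $M_1R^2$, it stays within distance $bR$ of the origin until that time, and it is never within
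that distance after time $M_2R^2$. On this event every $R$-odd cycle is completed by time $M_2R^2$.

By the theorems of Donsker and Skorokhod, we can realize one walk for each $R$ so that the rescaled paths
$t\mapsto X_{\lfloor R^2t\rfloor}/R$ converge a.s., uniformly on $[0,M_2]$, to a Brownian motion $B$.
Almost surely $B$ has no double points \cite{DEK}. It also avoids the relative boundary of $D$, because
planar Brownian motion does not hit points.

Suppose that for infinitely many $R$ there is an $R$-odd cycle, on a time interval
$[R^2u_R,R^2v_R]\subset[0,M_2R^2]$. Along a subsequence, $u_R\to u$ and $v_R\to v$. Then $B(u)=B(v)$, so
$u=v$. The rescaled cycles thus shrink to the point $B(u)$, which lies in $D$ and hence in its relative
interior. For large $R$ in the subsequence, the cycle can then cross the hyperplane $x_1=R+\frac12$ only
through $E_R$. A closed path crosses this hyperplane an even number of times, which is a contradiction.
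Hence $\limsup q_R\leq\delta$.
\end{proof}

Choose multiples $R_j$ of $4$ with $q_{R_j}\leq2^{-j}$ and $R_{j+1}\geq8dR_j$. Let the negative edges be
those of $\bigcup_jE_{R_j}$. An unsatisfied cycle is $R_j$-odd for some $j$. By the Borel--Cantelli lemma,
only finitely many $j$ occur in this way along the walk from $0$. By transience, each $E_{R_j}$ is used
only finitely often. So a.s.\ no unsatisfied cycle begins after some finite time. The same holds from any
other site, since the walk from $0$ visits that site with positive probability.

It remains to check (iii) of Proposition \ref{general}. Let $h$ be signed harmonic with
$M=\sup|h|<\infty$. Take $R=R_j$ large, and set $y=\frac34Re_1$ and $z=\frac54Re_1$. Let $O_1$ be the
annulus $\{\frac14<|x|<2d\}$ with the closed $\frac1{10}$-neighbourhood of $D$ removed, and let $O_2$ be the
open ball of radius $\frac12$ about $e_1$. Both sets are open and connected.

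No negative edge has an endpoint in $RO_1$, so $M-h$ is nonnegative and harmonic there. Let $\sigma(x)=1$
if $x_1\leq R$ and $\sigma(x)=-1$ otherwise. Then $M-\sigma h$ is nonnegative and harmonic in $RO_2$.
By (B) there is a constant $K\geq1$, independent of $j$, such that whenever $0.4R\leq|x|\leq0.6R$,
\[
M-h(z)\leq K\big(M-h(x)\big),\qquad
M+h(z)\leq K\big(M-h(y)\big)\leq K^2\big(M-h(x)\big).
\]
Adding these gives $h(x)\leq(1-K^{-2})M$, and the same bound holds for $-h$. Since $|h|$ is subharmonic,
the maximum principle gives $|h(x)|\leq(1-K^{-2})M$ for all $|x|\leq R/2$. Letting $j\to\infty$ shows that
$M=0$. \qed

\section{Proof of Proposition \ref{general}}\label{S4}

By definition (i) implies (ii), and by Lemma \ref{tool} (ii) implies (iii). Assume (iii) and fix
$\eta_0=\eta$. With $\pi_t(k)=e^{-t}t^k/k!$ and $\pi_t(-1)=0$, we have $Q_t=\sum_k\pi_t(k)Q^k$. Hence
\[
\|(Q-1)Q_t\eta\|_\infty\leq\sum_{k\geq0}|\pi_t(k-1)-\pi_t(k)|=2\max_k\pi_t(k)\longrightarrow0.
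\]
This estimate plays the role of the time shift coupling of \cite{AMM}. It shows that every pointwise limit
point of $Q_t\eta$ is bounded and signed harmonic. So $Q_t\eta\to0$ pointwise.

For finite $A\subset V$ put $F_t(A)=\EE\prod_{x\in A}\eta_t(x)$. Two dual walks that have met contribute
the same factor from then on, and its square is $1$. Thus
\[
F_t(A)=\EE^A\Big[\sigma_t\prod_{y\in A_t}\eta(y)\Big].
\]
Here $A_t$ is the set of positions of rate one walks started from $A$, which move independently except that
two walks are removed when they meet, and $\sigma_t$ is the product of the signs of all jumps up to time
$t$. Let $\kappa(A)$ be the probability that a removal ever occurs. Comparison with independent walks gives
$|F_t(A)-\prod_{x\in A}Q_t\eta(x)|\leq2\kappa(A)$, and therefore
\[
\limsup_{t\to\infty}\big|F_t(A)-1\{A=\emptyset\}\big|\leq2\kappa(A).
\]
The Markov property gives $F_{u+t}(A)=\EE^A[\sigma_uF_t(A_u)]$. By Fatou's lemma,
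\[
\limsup_{t\to\infty}\big|F_t(A)-\EE^A[\sigma_u;A_u=\emptyset]\big|
\leq2\,\EE^A\kappa(A_u)=2\,\PP^A(\text{a removal occurs after time }u).
\]
There are only finitely many removals, so the right side tends to $0$ as $u\to\infty$. Hence $F_t(A)$
converges to a limit that does not depend on $\eta$. These moments determine a law on $\{-1,1\}^V$, and (i)
follows.

For the last assertion, let $h$ be bounded and signed harmonic. Under $\PP^x$, the sequence
$M_k=S_kh(X_k)$ is a bounded martingale. If $X[i,j]$ is an unsatisfied cycle, then $M_j=-M_i$. When the walk
a.s.\ traverses infinitely many such cycles, the limit of $M_k$ is therefore $0$. So $h(x)=0$ for every $x$,
which is (iii). \qed

\end{document}
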